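\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The Minkowski inequality outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^{n+1}$, $n\geq 3$, be a hypersurface which encloses a domain outside an arbitrary smooth convex set and meets this set orthogonally. If $\Sigma$ is convex, or merely has nonnegative mean and scalar curvature, we show that its total mean curvature is at least that of a hemisphere of the same area. Equality holds only for hemispheres. The result extends to other contact angles and to a wider class of mean convex hypersurfaces. For surfaces in $\R^3$ we obtain the sharp constant under a pinching condition.
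\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C\subsetneq\R^{n+1}$, $n\geq2$, be a closed convex set with nonempty interior, smooth boundary and outward unit normal $N$. Let $\Omega\subset\R^{n+1}\setminus C$ be open and bounded. We say that
\begin{equation}
\Sigma=\overline{\del\Omega\setminus C}
\end{equation}
is \emph{supported on} $C$ if it is a smooth, connected, embedded hypersurface with nonempty boundary $\Gamma=\Sigma\cap C$, is transversal to $\del C$, and has $\Omega$ on one side. Let $\nu$ be the unit normal of $\Sigma$ pointing out of $\Omega$, let $\kappa_1\leq\dots\leq\kappa_n$ be the principal curvatures, and let $H$ be their sum. The angle between $\Sigma$ and $\del C$ is
\begin{equation}
\alpha=\arccos|\ip{\nu}{N}|\colon\Gamma\to(0,\tfrac\pi2].
\end{equation}
For $0<\theta\leq\frac\pi2$ let $b_\theta$ be the area of a geodesic ball of radius $\theta$ in $\Sp^n$. Finally, let $\Lambda_n$ be the maximum of $1$ and the positive root $\Lambda$ of
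\begin{equation}\label{Lambda}
\Big(1+\frac1{3\Lambda}\Big)^{n-1}=2\Lambda .
\end{equation}
Our main result reads as follows.

\begin{thm}\label{Main}
Let $n\geq3$ and $0<\theta\leq\frac\pi2$. Let $\Sigma$ be supported on $C$, with $\alpha\geq\theta$ on $\Gamma$ and
\begin{equation}\label{Class}
|\kappa_i|\leq\Lambda_nH,\qquad 1\leq i\leq n.
\end{equation}
Then
\begin{equation}\label{Mink}
\int_\Sigma H\geq n\,b_\theta^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
\end{equation}
Equality holds if and only if $\Sigma$ is a spherical cap of angular radius $\theta$ whose flat base is contained in $\del C$.
\end{thm}

\begin{rem}
Since $\Lambda_n\geq1$, condition \eqref{Class} holds for convex hypersurfaces, and more generally whenever $H$ and the scalar curvature $H^2-\sum_i\kappa_i^2$ are nonnegative. For large $n$ it is much weaker, as $\Lambda_n\sim n/(3\log n)$. In the free boundary case $\alpha=\theta=\frac\pi2$ we have $b_\theta=\frac12|\Sp^n|$.
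\end{rem}

There is also a version which needs no assumption on the curvature or on the angle.

\begin{thm}\label{General}
Let $\Sigma$ be supported on $C$ and $0<\theta\leq\frac\pi2$. If $n\geq3$, then
\begin{equation}\label{GeneralIneq}
\int_\Sigma\max\{|H|,|\kappa_1|,|\kappa_n|\}+\int_\Gamma(\theta-\alpha)\geq n\,b_\theta^{\frac1n}\,|\Sigma|^{\frac{n-1}n}.
\end{equation}
If $n=2$, the same holds with the right hand side multiplied by $\sqrt\pi/2$.
\end{thm}

\begin{thm}\label{Surfaces}
Let $n=2$ and $0<\theta\leq\frac\pi2$. If $\Sigma$ is supported on $C$, $\alpha\geq\theta$ and $0<\kappa_2\leq4\kappa_1$, then \eqref{Mink} holds.
\end{thm}

\begin{rem}
We do not obtain the sharp constant for all convex surfaces in $\R^3$. For these, Theorem~\ref{General} loses the factor $\sqrt\pi/2\approx0.886$. We also do not decide whether \eqref{Class} can be replaced by $H\geq0$.
\end{rem}

The problem comes from two theorems of Choe, Ghomi and Ritor\'e. Outside a convex set, the half ball has the least relative perimeter for its volume \cite{CGR2}, and the hemisphere has the least total positive Gauss--Kronecker curvature among free boundary hypersurfaces \cite{CGR1}, see also \cite{FM}. These are the two ends of the chain of quermassintegral inequalities. Theorem~\ref{Main} supplies the link which follows the isoperimetric inequality, namely Minkowski's inequality between area and total mean curvature.

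For a general convex support, the best earlier bound known to us is due to Liu, Wang and Weng \cite{LWW}, who extended Brendle's inequality \cite{Br} to this setting. It gives
\[
\int_\Sigma|H|\geq n\big(\tfrac12|B^n|\big)^{\frac1n}|\Sigma|^{\frac{n-1}n}
\]
for every free boundary hypersurface, with the volume of the unit ball $B^n$ in place of $|\Sp^n|$. Sharp Minkowski type inequalities are known for special supports. We refer to Scheuer, Wang and Xia \cite{SWX} for quermassintegral inequalities inside a ball, and to Wang, Weng and Xia \cite{WWX} for star-shaped mean convex capillary hypersurfaces in a half-space. For $\theta<\frac\pi2$ the inequality in \cite{WWX} involves the wetted area and $|\Gamma|$, so it differs from \eqref{Mink}.

For closed hypersurfaces, Minkowski's inequality holds in the star-shaped mean convex case \cite{GL} and, by an argument of Huisken, in the outward minimizing case, see \cite{AFM}. Chang and Wang \cite{CW} proved it with a non-sharp constant for nonnegative mean and scalar curvature. In $\R^3$ it was recently established for all embedded mean convex surfaces \cite{FoM,LL,LW}. The usual tool, the inverse mean curvature flow, meets a difficulty outside a curved convex set. Along the free boundary flow, the derivative of $\int_\Sigma H$ contains the term $\int_\Gamma H^{-1}\ip{D_\nu N}{\nu}\geq0$, which has the wrong sign.

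We use the Alexandrov--Bakelman--Pucci method instead, in the spirit of Cabr\'e \cite{Ca}, Brendle \cite{Br} and Liu--Wang--Weng \cite{LWW}. Two changes lead from $|B^n|$ to $|\Sp^n|$. First, the Laplacian is replaced by a quasilinear operator adapted to the sphere of directions. Second, a point of $\Sigma$ may be responsible for two directions, one on each side, as in the transport problems of Gangbo and McCann \cite{GM}. This would cost a factor $2$. We recover it from the area of the set in which the inward rays meet $\Sigma$ again.

Section~\ref{Notation} fixes the notation. In Section~\ref{Covering} we find a set of directions of measure at least $b_\theta$ with suitable contact points, and in Section~\ref{Area} we estimate the area hit by the inward rays. Section~\ref{Neumann} introduces the Neumann problem and derives a general inequality, from which the three inequalities above follow in Section~\ref{Profiles}. Section~\ref{Rigidity} treats the case of equality.

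\section{Setting and notation}\label{Notation}

Throughout, $\Sigma$ is supported on $C$ and $0<\theta\leq\frac\pi2$. We write $\nabla$ for the connection of $\Sigma$ and $\xi^\top$ for the tangential part of a vector $\xi$. The second fundamental form is $h(X,Y)=\ip{D_X\nu}{Y}$, so that
\begin{equation}
\nabla^2\ip{\xi}{x}=-\ip{\xi}{\nu}h .
\end{equation}
For subsets of $\Sigma$ or $\Sp^n$, $|\cdot|$ denotes the $n$-dimensional measure.

Let $\mu$ be the outward unit conormal of $\Gamma$ in $\Sigma$. Since $\Sigma$ lies outside $C$, we have $N=\pm\cos\alpha\,\nu-\sin\alpha\,\mu$ on $\Gamma$. Hence
\begin{equation}\label{Nsplit}
\ip{\xi}{N}\leq\cos\alpha\,|\ip{\xi}{\nu}|-\sin\alpha\,\ip{\xi}{\mu}\qquad\forall\xi\in\R^{n+1}.
\end{equation}
The wetted set $S=\del\Omega\cap\del C$ is compact, contains $\Gamma$, and satisfies $\del\Omega=\Sigma\cup S$.

\begin{lemma}\label{Halfline}
If $z\in S$, $\xi\in\Sp^n$ and $\ip{\xi}{N(z)}\geq0$, then $z+s\xi\in\Sigma$ for some $s\geq0$.
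\end{lemma}

\begin{proof}
The set $\overline\Omega\setminus\Sigma$ is relatively open in $\R^{n+1}\setminus\inter C$. Indeed, its points outside $C$ belong to $\Omega$. A point of $S\setminus\Sigma$ has an open neighborhood $V$ disjoint from $\Sigma$ for which $V\setminus C$ is connected. Then $V\setminus C$ meets $\Omega$ but not $\del\Omega$, and so $V\setminus\inter C\subset\overline\Omega$.

By convexity, the half-line does not meet $\inter C$. If it missed $\Sigma$, it would therefore stay in the bounded set $\overline\Omega$, which is impossible.
\end{proof}

\begin{defn}
Let $v\in C^\infty(\Sigma)$ and $\xi\in\Sp^n$. A \emph{contact point} of $\xi$ with respect to $v$ is a point at which $x\mapsto\ip{\xi}{x}-v(x)$ attains its maximum over $\Sigma$.
\end{defn}

At a contact point in $\Sigma\setminus\Gamma$ we have
\begin{equation}\label{InteriorContact}
\xi^\top=\nabla v,\qquad\nabla^2v+\ip{\xi}{\nu}h\geq0,
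\end{equation}
and at a contact point in $\Gamma$ we have
\begin{equation}\label{BoundaryContact}
\xi^\top=\nabla v+\sigma\mu\quad\text{for some }\sigma\geq0.
\end{equation}

\section{Covering estimates}\label{Covering}

For $\theta=\frac\pi2$, the following estimate goes back to \cite{CGR1} in the case $\phi=0$, and to \cite{LWW} for general $\phi$. Estimates of this kind for other angles were obtained by Fusco, Julin, Morini and Pratelli \cite{FJMP}. We prove the version that we need, using the cell decomposition from these works.

\begin{lemma}\label{Cells}
Let $K\subset\del C$ be compact and nonempty, and let $\phi\in C^0(K)$. Let $G(\phi)$ be the set of those $\xi\in\Sp^n$ for which $z\mapsto\ip{\xi}{z}-\phi(z)$ has a maximum point $z\in K$ with $\ip{\xi}{N(z)}\geq\cos\theta$. Then $G(\phi)$ is compact and $|G(\phi)|\geq b_\theta$.
\end{lemma}

\begin{proof}
Compactness is clear. Since $G(\phi)$ increases with $\theta$, we may assume $\theta<\frac\pi2$. On the ball $B_a\subset\R^{n+1}$ of radius $a=\sin\theta$ consider the radial measure
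\begin{equation}
dm=\frac{\cos\theta}{\pi(1-|y|^2)\sqrt{a^2-|y|^2}}\,dy .
\end{equation}
Take a line at distance $d<a$ from the origin, and put $R^2=1-d^2$ and $\ell^2=a^2-d^2$. The integral of the density of $m$ over this line is
\[
\frac{\cos\theta}{\pi}\int_{-\ell}^{\ell}\frac{ds}{(R^2-s^2)\sqrt{\ell^2-s^2}}=\frac{\cos\theta}{R\sqrt{R^2-\ell^2}}=\frac1{\sqrt{1-d^2}} .
\]
This is the area element of $\Sp^n$ as a graph over a hyperplane. For $e\in\Sp^n$ let $\pi_e\colon B_a\to\Sp^n$ move each point in the direction $e$ until it reaches the sphere. By Fubini's theorem, $\pi_e$ pushes $m$ forward to the area measure of the cap
\[
D_e=\{\xi\in\Sp^n\colon\ip{\xi}{e}\geq\cos\theta\}.
\]
In particular $m(B_a)=b_\theta$.

Suppose first that $K$ consists of finitely many distinct points $z_i$, and put $N_i=N(z_i)$. The closed cells
\[
J_i=\{y\in\R^{n+1}\colon\ip{y}{z_i}-\phi(z_i)\geq\ip{y}{z_j}-\phi(z_j)\ \forall j\}
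\]
cover $\R^{n+1}$, and the intersection of two of them lies in a hyperplane. The convexity of $C$ gives $\ip{N_i}{z_i-z_j}\geq0$, and therefore $J_i+sN_i\subset J_i$ for $s\geq0$. Thus $\pi_{N_i}$ maps $J_i\cap B_a$ into $J_i\cap D_{N_i}$, and
\[
|G(\phi)|=\sum_i|J_i\cap D_{N_i}|\geq\sum_im(J_i\cap B_a)=b_\theta .
\]

In general, choose finite sets $K_j\subset K$ converging to $K$ in the Hausdorff distance. A direction which lies in infinitely many of the sets $G(\phi|_{K_j})$ lies in $G(\phi)$, and the set of these directions has measure at least $b_\theta$.
\end{proof}

We now choose $\phi$ so as to discard the inward rays which enter $C$ and never return to $\Sigma$.

\begin{prop}\label{Rays}
Let $v\in C^\infty(\Sigma)$ have the property that
\begin{equation}\label{B}
\ip{\xi}{N(x)}<\cos\theta\quad\text{whenever $x\in\Gamma$ is a contact point of $\xi\in\Sp^n$.}
\end{equation}
Then there is a Borel set $G\subset\Sp^n$ with $|G|\geq b_\theta$, such that every $\xi\in G$ has a contact point $x\in\Sigma\setminus\Gamma$ for which
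\begin{equation}\label{Alternative}
\ip{\xi}{\nu(x)}\geq0\qquad\text{or}\qquad x+s\xi\in\Sigma\ \text{ for some }s>0 .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{Cells} on $K=S$ to the functions
\[
\phi_j(z)=\min_{x\in\Sigma}\Big(v(x)+\big(1+\tfrac1j\big)|x-z|\Big),
\]
and let $G$ be the set of directions which lie in infinitely many $G(\phi_j)$. Then $|G|\geq b_\theta$.

Fix $\xi\in G$. Put $M=\max_\Sigma(\ip{\xi}{\cdot}-v)$, and define on $\Sigma\times S$
\[
Q(x,z)=\ip{\xi}{z}-v(x)-|x-z| .
\]
We have $Q(x,z)\leq\ip{\xi}{x}-v(x)\leq M$. Moreover, $Q(x,z)=M$ if and only if $x$ is a contact point of $\xi$ and $z=x+s\xi$ with $s\geq0$.

For infinitely many $j$, the function $Q-\frac1j|x-z|$ has a maximum point $(x_j,z_j)$ with $\ip{\xi}{N(z_j)}\geq\cos\theta$. If $(x,z)$ is any maximum point of $Q$, then
\[
|x_j-z_j|\leq|x-z|,\qquad Q(x_j,z_j)\geq\max Q-\tfrac1j|x-z| .
\]
Hence a limit point $(\bar x,\bar z)$ of these pairs maximizes $Q$, has the least distance $|\bar x-\bar z|$ among all maximum points, and satisfies
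\begin{equation}\label{Rays1}
\ip{\xi}{N(\bar z)}\geq\cos\theta\geq0 .
\end{equation}

If $\xi$ had a contact point $x\in\Gamma$, then $Q(x,x)=M$. It would follow that $\bar x=\bar z\in\Gamma$ is a contact point, and \eqref{Rays1} would contradict \eqref{B}. So all contact points of $\xi$ lie in $\Sigma\setminus\Gamma$.

Suppose $\max Q=M$. Then $\bar x$ is a contact point and $\bar z=\bar x+s\xi$ with $s>0$. By \eqref{Rays1} and Lemma~\ref{Halfline}, the second alternative in \eqref{Alternative} holds for $\bar x$.

Suppose $\max Q<M$, and let $x$ be any contact point. The ray from $x$ in the direction $\xi$ misses $S$. If $\ip{\xi}{\nu(x)}<0$, this ray enters $\Omega$, and it can only leave through $\Sigma$.
\end{proof}

\section{Area estimates}\label{Area}

Let $v\in C^\infty(\Sigma)$. On the open set $\Sigma_0=\{x\in\Sigma\setminus\Gamma\colon|\nabla v|<1\}$ define
\begin{equation}
\tau=\sqrt{1-|\nabla v|^2},\qquad\Xi_\pm=\nabla v\pm\tau\nu\in\Sp^n,\qquad B_\pm=\nabla^2v\pm\tau h .
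\end{equation}
Fix $x\in\Sigma_0$ and a sign, and let $L\colon T_x\Sigma\to\Xi_\pm(x)^\perp$ be the orthogonal projection. Its Jacobian is $\tau$. Since $d\Xi_\pm$ takes values in $\Xi_\pm(x)^\perp$, we have
\begin{equation}\label{dXi}
\ip{d\Xi_\pm(X)}{LY}=\ip{d\Xi_\pm(X)}{Y}=B_\pm(X,Y).
\end{equation}
In particular, the Jacobian of $\Xi_\pm$ is $|\det B_\pm|/\tau$.

\begin{defn}
Let $E_+$ be the set of $x\in\Sigma_0$ such that $x$ is the only contact point of $\Xi_+(x)$. Let $E_-$ be the set of $x\in\Sigma_0$ such that $x$ is the only contact point of $\Xi_-(x)$, and $x+s\,\Xi_-(x)\in\Sigma$ for some $s>0$.
\end{defn}

These are Borel sets, which may overlap. By \eqref{InteriorContact} we have $B_\pm\geq0$ on $E_\pm$.

\begin{lemma}\label{Jacobian}
Suppose that $v$ satisfies \eqref{B}, that $|\{|\nabla v|=1\}|=0$, and that almost every $\xi\in\Sp^n$ has only one contact point. Then
\begin{equation}
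b_\theta\leq\int_{E_+}\frac{\det B_+}{\tau}+\int_{E_-}\frac{\det B_-}{\tau}.
\end{equation}
\end{lemma}

\begin{proof}
A direction which is tangent to $\Sigma$ at an interior contact point lies in the image of the null set $\{|\nabla v|=1\}$ under the smooth map $\nabla v$. Such directions form a null set. By Proposition~\ref{Rays} and \eqref{InteriorContact}, almost all of $G$ is thus contained in $\Xi_+(E_+)\cup\Xi_-(E_-)$. The area formula gives the claim.
\end{proof}

The next lemma compensates for the overlap of $E_+$ and $E_-$.

\begin{lemma}\label{Shadow}
For every $v\in C^\infty(\Sigma)$ we have
\begin{equation}
|E_+\cup E_-|+\int_{E_-}\tau\leq|\Sigma| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi(x,s)=x+s\,\Xi_-(x)$ on $\Sigma_0\times(0,\infty)$, and
\[
Z_0=\{(x,s)\colon x\in E_-,\ s>0,\ \Psi(x,s)\in\Sigma\}.
\]
We show that $\Psi(Z_0)$ is disjoint from $E_+\cup E_-$ and has area at least $\int_{E_-}\tau$.

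(i) Let $x$ and $x'$ be contact points of $\xi$ and $\xi'$. Adding the two defining inequalities gives $\ip{\xi-\xi'}{x'-x}\leq0$. If $x+s\xi=x'+s'\xi'$ with $s>0$ and $s'\geq0$, this reads
\[
(s+s')(1-\ip{\xi}{\xi'})\leq0,
\]
and so $\xi=\xi'$. If $x$ is the only contact point of $\xi$, we conclude that $x=x'$ and $s=s'$. Hence $\Psi$ is injective on $Z_0$. The case $s'=0$ shows that $\Psi(Z_0)$ contains no contact point of any direction.

(ii) Let $(x,s)\in Z_0$. The projection of $d\Psi(X,\sigma)$ onto $\Xi_-(x)^\perp$ is $LX+s\,d\Xi_-(X)$. From \eqref{dXi} and $B_-\geq0$ we obtain
\begin{equation}\label{Shadow1}
|d\Psi(X,\sigma)|^2\geq|LX|^2+2sB_-(X,X)\geq|LX|^2 .
\end{equation}
Since $L$ is invertible and $d\Psi(0,1)\neq0$, the set $Z_0$ lies in the open set $O$ on which $\Psi$ is a local diffeomorphism.

Extend $\Sigma$ slightly across $\Gamma$ to an embedded hypersurface $\Sigma'$ without boundary. Then $Z=O\cap\Psi^{-1}(\Sigma')$ is a smooth $n$-dimensional manifold containing $Z_0$. Let $\pr\colon Z\to\Sigma_0$ be the projection, so that $\pr(Z_0)=E_-$. By \eqref{Shadow1}, at points of $Z_0$ the Jacobian of $\Psi|_Z$ is at least the Jacobian of $L\circ d\pr$, which equals $\tau J(\pr)$. The area formula and (i) yield
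\[
|\Psi(Z_0)|=\int_{Z_0}J(\Psi|_Z)\geq\int_{Z_0}\tau\,J(\pr)\geq\int_{E_-}\tau .\qedhere
\]
\end{proof}

\section{The Neumann problem}\label{Neumann}

\begin{defn}
A \emph{profile} is a smooth odd function $f$ on $[-\frac\pi2,\frac\pi2]$ with $f'>0$. For a tangent vector $p$ with $|p|\leq1$ we set
\begin{equation}
W_f(p)=f(\arcsin|p|)\frac{p}{|p|},\qquad W_f(0)=0 .
\end{equation}
\end{defn}

For $f(t)=t$, the vector $W_f(p)$ is the initial velocity of the shortest geodesic of $\Sp^n$ which runs from $\nu$ to $p+\sqrt{1-|p|^2}\,\nu$ in unit time. Expressions such as $f(t)/\sin t$ are extended to $t=0$ by continuity.

\begin{prop}\label{Master}
Let $f$ be a profile, $F\in C^0(\Sigma)$, $\beta\in C^0(\Gamma)$ and $\gamma>0$. Assume the following.
\begin{enumerate}
\item[(a)] For all $t\in[0,\frac\pi2]$ and all unit tangent vectors $e$ of $\Sigma$,
\[
\big|f'(t)\,h(e,e)+f(t)\cot t\,\big(H-h(e,e)\big)\big|\leq F .
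\]
\item[(b)] If $x\in\Gamma$, $\xi\in\Sp^n$ and $\ip{\xi}{N(x)}\geq\cos\theta$, then $\ip{W_f(\xi^\top)}{\mu}\leq\beta$ at $x$.
\item[(c)] For all $t\in[0,\frac\pi2]$,
\[
k(t):=\frac{1}{f'(t)}\Big(\frac{\sin t}{f(t)}\Big)^{n-1}\leq\gamma\,\frac{1+\cos t}{2}.
\]
\end{enumerate}
Then
\begin{equation}
\int_\Sigma F+\int_\Gamma\beta\geq n\Big(\frac{b_\theta}{\gamma}\Big)^{\frac1n}|\Sigma|^{\frac{n-1}n}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\epsilon>0$. Choose smooth functions $F_\epsilon$ and $\beta_\epsilon$ with
\[
F\leq F_\epsilon\leq F+\epsilon,\qquad\beta+\epsilon\leq\beta_\epsilon\leq\beta+2\epsilon,
\]
and define $c$ by
\begin{equation}\label{c}
c\,|\Sigma|=\int_\Sigma F_\epsilon+\int_\Gamma\beta_\epsilon .
\end{equation}
Let $\delta\in(0,1)$ be so small that
\begin{equation}\label{delta}
|W_f(\rho p)-W_f(p)|<\epsilon\qquad\text{for }|p|\leq1,\quad\sqrt{1-\delta}\leq\rho\leq1 .
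\end{equation}

(i) \emph{The equation.} Let $w\colon\R\to\R$ be smooth and odd, such that $w(s)=f(\arcsin s)$ for $s^2\leq1-\delta^2$, $w'>0$ everywhere, and $w'$ is constant for large $|s|$. Then $W(p)=w(|p|)p/|p|$ is the gradient of a smooth function $\Phi$, whose Hessian lies between two positive multiples of the identity. We solve
\begin{equation}\label{PDE}
\begin{aligned}
\dv W(\nabla u)&=c-F_\epsilon&&\text{in }\Sigma,\\
\ip{W(\nabla u)}{\mu}&=\beta_\epsilon&&\text{on }\Gamma .
\end{aligned}
\end{equation}
By \eqref{c}, the functional
\[
\int_\Sigma\big(\Phi(\nabla u)+(c-F_\epsilon)u\big)-\int_\Gamma\beta_\epsilon u
\]
does not change when a constant is added to $u$. It is convex, and it is coercive on functions in $H^1(\Sigma)$ of mean zero, since $\Sigma$ is connected. A minimizer is a weak solution of \eqref{PDE}. This is a uniformly elliptic conormal problem with smooth data, so $u$ is smooth up to the boundary, see \cite[Ch.~10]{LU} and \cite{Li}.

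(ii) \emph{The choice of a radius.} Where $|\nabla u|<1$, write $|\nabla u|=\sin t$ with $0\leq t<\frac\pi2$. For $y\in(\delta^2,\delta)$ put
\[
\rho=\sqrt{1-y},\qquad v=\frac u\rho,
\]
and use the notation of Section~\ref{Area} for $v$. Then $\Sigma_0=\{\cos^2t>y\}\setminus\Gamma$, and on this set
\begin{equation}\label{r}
0\leq r:=\frac{\cos t}{\tau}-1\leq\Big(1-\frac{y}{\cos^2t}\Big)^{-\frac12}-1 .
\end{equation}
Since
\[
\int_0^1\big((1-s)^{-\frac12}-1\big)\frac{ds}s=2\log2<2,
\]
Fubini's theorem gives
\[
\int_{\delta^2}^{\delta}\Big(\int_{\Sigma_0}r\Big)\frac{dy}{y}<2|\Sigma| .
\]
Hence the estimate
\begin{equation}\label{rsmall}
\int_{\Sigma_0}r\leq\frac{2|\Sigma|}{|\log\delta|}
\end{equation}
holds for a set of $y$ of positive measure.

The set $\{|\nabla u|=\rho\}$ is null for all but countably many $\rho$. Every contact point of $\xi$ is a subgradient at $\rho\xi$ of the convex function $\eta\mapsto\max_\Sigma(\ip{\eta}{\cdot}-u)$, which is differentiable almost everywhere in $\R^{n+1}$. So for almost every $\rho$, almost every $\xi\in\Sp^n$ has only one contact point. We fix $\rho$ with these two properties and with \eqref{rsmall}. Note that $W(p)=W_f(p)$ for $|p|\leq\rho$.

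(iii) \emph{The boundary.} Let $x\in\Gamma$ be a contact point of $\xi$. By \eqref{BoundaryContact} we have $\rho\xi^\top=\nabla u+\rho\sigma\mu$ with $\sigma\geq0$. The convexity of $\Phi$ implies
\[
\ip{W_f(\rho\xi^\top)}{\mu}\geq\ip{W(\nabla u)}{\mu}\geq\beta+\epsilon .
\]
By \eqref{delta} we get $\ip{W_f(\xi^\top)}{\mu}>\beta$, and (b) gives $\ip{\xi}{N(x)}<\cos\theta$. Thus $v$ satisfies \eqref{B}, and Lemma~\ref{Jacobian} applies. In particular $E_+\cup E_-$ is nonempty.

(iv) \emph{The determinant.} At a point of $\Sigma_0$ write $\nabla u=\sin t\,e$ with $|e|=1$. The symmetric map $a=DW(\nabla u)$ has the eigenvalue $f'(t)/\cos t$ on $e$, and the eigenvalue $f(t)/\sin t$ on $e^\perp$. Therefore
\[
\det a=\frac1{k(t)\cos t},\qquad\cos t\,|\tr(ah)|\leq F,
\]
where the inequality is (a). Since $\rho\tau\leq\cos t$, equation \eqref{PDE} gives
\[
\rho\tr(aB_\pm)=c-F_\epsilon\pm\rho\tau\tr(ah)\leq c .
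\]
On $E_\pm$ we have $B_\pm\geq0$. It follows that $c\geq0$, and the inequality of arithmetic and geometric means yields
\begin{equation}\label{det}
\frac{\det B_\pm}{\tau}\leq\Big(\frac{c}{n\rho}\Big)^nk(t)(1+r)\qquad\text{on }E_\pm .
\end{equation}

(v) \emph{Conclusion.} From (c) and $\cos t=\tau(1+r)\leq\tau+r$ we obtain
\[
k\leq\gamma,\qquad2k\leq\gamma(1+\tau+r).
\]
Together with Lemma~\ref{Shadow} this gives
\begin{align*}
\int_{E_+}k(1+r)+\int_{E_-}k(1+r)&\leq\int_{E_+\setminus E_-}k+\int_{E_-}2k+2\gamma\int_{\Sigma_0}r\\
&\leq\gamma\Big(|E_+\cup E_-|+\int_{E_-}\tau+3\int_{\Sigma_0}r\Big)\\
&\leq\gamma\Big(|\Sigma|+3\int_{\Sigma_0}r\Big).
\end{align*}
Lemma~\ref{Jacobian}, \eqref{det} and \eqref{rsmall} now imply
\[
b_\theta\leq\gamma\Big(\frac{c}{n\sqrt{1-\delta}}\Big)^n\Big(1+\frac6{|\log\delta|}\Big)|\Sigma| .
\]
The constant $c$ does not depend on $\delta$. We let $\delta\to0$ and then $\epsilon\to0$.
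\end{proof}

\section{The choice of the profile}\label{Profiles}

We first verify the boundary hypothesis.

\begin{lemma}\label{Angle}
Hypothesis {\rm(b)} of Proposition~\ref{Master} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha\geq\theta$, $\beta=0$, and $f$ is any profile;
\item[(ii)] $\beta=\theta-\alpha$ and $f(t)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\Sp^n$ satisfy $\ip{\xi}{N}\geq\cos\theta$ at a point of $\Gamma$.

(i) By \eqref{Nsplit} we have $\sin\alpha\,\ip{\xi}{\mu}\leq\cos\alpha-\cos\theta\leq0$, and $W_f(\xi^\top)$ is a positive multiple of $\xi^\top$.

(ii) Put
\[
N'=\cos\alpha\,\nu-\sin\alpha\,\mu,\qquad\xi'=\xi^\top+|\ip{\xi}{\nu}|\,\nu .
\]
By \eqref{Nsplit} we have $\ip{\xi'}{N'}\geq\cos\theta$. Consider the geodesic $s\mapsto\exp_\nu(sW_f(\xi^\top))$ of $\Sp^n$, where $0\leq s\leq1$. It joins $\nu$ to $\xi'$ and has length at most $\frac\pi2$. Its end points lie in the closed hemisphere centered at $N'$, hence so does the whole arc. Therefore its spherical distance $d(s)$ from $N'$ is a convex function of $s$.

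We have $d(0)=\alpha$, and the gradient of the distance from $N'$ at the point $\nu$ is $\mu$. Thus
\[
\theta\geq d(1)\geq d(0)+d'(0)=\alpha+\ip{W_f(\xi^\top)}{\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Take $f(t)=t$, $\beta=\theta-\alpha$ and $F=\max\{|H|,|\kappa_1|,|\kappa_n|\}$. The expression in (a) is the convex combination
\[
t\cot t\,H+(1-t\cot t)\,h(e,e),
\]
so (a) holds. Hypothesis (b) is Lemma~\ref{Angle}(ii). If $n\geq3$, then $\sin t\leq t\cos\frac t2$ gives
\begin{equation}\label{k}
k(t)\leq\Big(\frac{\sin t}t\Big)^2\leq\frac{1+\cos t}2,
\end{equation}
which is (c) with $\gamma=1$. If $n=2$, then
\[
\frac{2k(t)}{1+\cos t}=\frac{\tan(t/2)}{t/2}\leq\frac4\pi,
\]
which is (c) with $\gamma=4/\pi$. Proposition~\ref{Master} gives both claims.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{Main}]
Put $\lambda=1/\Lambda_n\in(0,1]$, and take
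\[
f(t)=(1-\lambda)\sin t+\lambda t,\qquad F=H,\qquad\beta=0,\qquad\gamma=1 .
\]
By \eqref{Class} we have $\lambda|h(e,e)|\leq H$. The left hand side of (a) is
\begin{align*}
&\big|\big((1-\lambda)\cos t+\lambda t\cot t\big)H+\lambda(1-t\cot t)h(e,e)\big|\\
&\qquad\leq\big(1-(1-\lambda)(t\cot t-\cos t)\big)H\leq H .
\end{align*}
Hypothesis (b) is Lemma~\ref{Angle}(i).

If $\Lambda_n=1$, then (c) is \eqref{k}. Otherwise $\Lambda_n$ solves \eqref{Lambda}. Put $q=1-\cos t\in[0,1]$. Since $t/\sin t\geq1+t^2/6\geq1+q/3$, we have
\[
\frac{1+\cos t}{2k(t)}\geq\Big(1-\frac q2\Big)\big(1-(1-\lambda)q\big)\Big(1+\frac{\lambda q}3\Big)^{n-1}.
\]
The logarithm of the right hand side is concave in $q$. It vanishes at $q=0$, and by \eqref{Lambda} also at $q=1$. So it is nonnegative on $[0,1]$, which proves (c). Proposition~\ref{Master} gives \eqref{Mink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Surfaces}]
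Put
\[
q=\tan^2\frac t2\in[0,1],\qquad\ell=\sqrt{\frac{\log(1+q)}{q}},\qquad f(t)=2\ell\tan\frac t2 .
\]
Then $f$ is smooth and odd, and differentiating $f^2=4\log(1+q)$ gives $ff'=2\tan\frac t2$. Hence $k=\cos^2\frac t2$, which is (c) with $\gamma=1$. From $\frac{2q}{2+q}\leq\log(1+q)\leq q$ we obtain
\[
0<f'=\frac1\ell\leq1+\frac q4,\qquad0\leq f\cot t=\ell(1-q)\leq1-q .
\]
The pinching condition implies $0<h(e,e)\leq4(H-h(e,e))$, so (a) holds with $F=H$. Lemma~\ref{Angle}(i) and Proposition~\ref{Master} finish the proof.
\end{proof}

\section{The case of equality}\label{Rigidity}

A cap of angular radius $\theta$ in the unit sphere has $H=n$ and area $b_\theta$, so it gives equality in \eqref{Mink}. For the converse we combine the Euler--Lagrange equation with a bound for the Gauss image, an idea familiar from Almgren's work \cite{Al}. The bound is of the type proved in \cite{CGR1,FM}. Let
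\[
P=\{x\in\Sigma\setminus\Gamma\colon h>0\},
\]
and let $H_j$ be the $j$-th elementary symmetric polynomial of the principal curvatures, divided by $\binom nj$.

\begin{lemma}\label{Total}
If $\alpha\geq\theta$, then $\int_PH_n\geq b_\theta$.
\end{lemma}

\begin{proof}
Take $v=0$ and $0<\theta'<\theta$. By \eqref{BoundaryContact} and \eqref{Nsplit}, condition \eqref{B} holds with $\theta'$ in place of $\theta$. A contact point now maximizes $\ip{\xi}{\cdot}$, so the second alternative in \eqref{Alternative} cannot occur. By Proposition~\ref{Rays} and \eqref{InteriorContact}, the image under $\nu$ of $\{h\geq0\}\setminus\Gamma$ has measure at least $b_{\theta'}$. Apply the area formula and let $\theta'\to\theta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Main}]
Suppose that equality holds. After scaling we have
\[
|\Sigma|=b_\theta,\qquad\int_\Sigma H_1=b_\theta .
\]
Let $\zeta\in C_c^\infty(P)$. For small $|s|$, the normal graph of $s\zeta$ over $\Sigma$ still satisfies the hypotheses of Theorem~\ref{Main}, because it is strictly convex wherever it differs from $\Sigma$. So the first variations of the two sides of \eqref{Mink} agree:
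\[
\int_\Sigma(H^2-|h|^2)\zeta=(n-1)\int_\Sigma H\zeta .
\]
This means $H_2=H_1$ on $P$.

By Newton's inequalities, the quotients $H_{j+1}/H_j$ are nonincreasing in $j$ on $P$, and $H_3/H_2<H_2/H_1$ at points which are not umbilic. Since $n\geq3$, we obtain $H_n\leq H_1$ on $P$, with equality only where all principal curvatures equal $1$. On the other hand, Lemma~\ref{Total} and $H\geq0$ give
\[
b_\theta\leq\int_PH_n\leq\int_PH_1\leq\int_\Sigma H_1=b_\theta .
\]
Hence $P$ is nonempty and all $\kappa_i=1$ on $P$. Thus $P$ is both open and closed in the connected set $\Sigma\setminus\Gamma$. After a translation, $\Sigma\subset\Sp^n$ and $\nu(x)=x$.

Pick $x_0\in\Gamma$ and put $N_0=N(x_0)$. By convexity, the open cap
\[
D=\{x\in\Sp^n\colon\ip{x}{N_0}>\ip{x_0}{N_0}\}
\]
is disjoint from $C$, hence from $\Gamma$. It meets $\Sigma$, since $\ip{-\mu}{N_0}=\sin\alpha>0$ at $x_0$. As $D$ is connected, it follows that $D\subset\Sigma$. Moreover $\ip{x_0}{N_0}\leq\cos\alpha\leq\cos\theta$, so
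\[
b_\theta\leq|D|\leq|\Sigma|=b_\theta .
\]
Therefore $\Sigma=\overline D$ is a cap of angular radius $\theta$. Its base is the convex hull of $\Gamma$. This set lies in $C$ and in a supporting hyperplane of $C$, and so it lies in $\del C$.
\end{proof}

\end{document}
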